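\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\title{Manifolds with two nonparabolic ends and uniqueness of the catenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cheng and Zhou which
characterizes the catenoid among complete $\frac{n-2}{n}$-stable minimal
hypersurfaces in $\R^{n+1}$, $n\ge3$, with more than one end, and of
their rigidity theorem for manifolds with a weighted Poincar\'e
inequality. The proof is the same in all dimensions. It does not use the
growth conditions of Cheng and Zhou, which are thereby removed from both
theorems.
\end{abstract}

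\section{Introduction}

This paper concerns the ends of $\delta$-stable minimal hypersurfaces in
$\R^{n+1}$, $n\ge3$, and of complete manifolds whose Ricci curvature is
controlled by a Poincar\'e inequality. We begin with some background.

Let $M^n$ be a complete immersed minimal hypersurface in $\R^{n+1}$ with
second fundamental form $A$. Given $\delta>0$, one calls $M$
\emph{$\delta$-stable} if
\[
\int_M|\nabla\phi|^2\ge\delta\int_M|A|^2\phi^2
\qquad\text{for all }\phi\in C_o^\infty(M).
\]
The case $\delta=1$ is ordinary stability.

Cao, Shen and Zhu \cite{CSZ} proved that a stable $M$ has one end when
$n\ge3$, and their argument works for $\delta\ge\frac{n-1}{n}$. The
catenoid, that is, the complete nonflat minimal hypersurface of
revolution, has two ends, and Tam and Zhou \cite{TZ} showed that it is
$\frac{n-2}{n}$-stable. Cheng and Zhou \cite[Theorem 1.1]{CZ} proved that
it is the only $\frac{n-2}{n}$-stable example with more than one end,
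provided that on intrinsic balls
\begin{equation}\label{growth}
\sup_{B(R)}|A|=o\big(R^{\frac{n-3}{2}}\big)\quad(n\ge4),\qquad
\sup_{B(R)}|A|=o(\ln R)\quad(n=3).
\end{equation}
They asked whether \eqref{growth} can be dropped (see \cite{CMMR}).
Catino, Mari, Mastrolia and Roncoroni \cite{CMMR} showed that it can when
$n=3$, and Mannella and Pozzetta \cite{MP} gave another proof in that
dimension. We prove the theorem of Cheng and Zhou by an argument in which
\eqref{growth} plays no part.

\begin{thm}\label{main}
A complete $\frac{n-2}{n}$-stable minimal hypersurface in $\R^{n+1}$,
$n\ge3$, has only one end or is a catenoid.
\end{thm}

\begin{cor}\label{delta}
If $\delta>\frac{n-2}{n}$, a complete $\delta$-stable minimal
hypersurface in $\R^{n+1}$, $n\ge3$, has only one end.
\end{cor}

As in \cite{CZ}, the result on hypersurfaces comes from an intrinsic
one. Li and Wang \cite{LW} studied complete manifolds $(M,ds^2)$ with
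property $(\mathcal P_\rho)$: for a nonzero weight $\rho\ge0$, the
inequality $\int|\nabla\phi|^2\ge\int\rho\phi^2$ holds and the metric
$\rho\,ds^2$ is complete. Under the bound
$\Ric\ge-\frac{n-1}{n-2}\rho$ and a growth condition on $\rho$, they
proved that two nonparabolic ends force $M$ to be a warped product
\cite[Theorem 5.2]{LW}. Cheng and Zhou \cite[Theorem 1.2]{CZ} allowed the
Ricci curvature to be bounded by a second function $\tau$, keeping
$(\mathcal P_\rho)$ and a growth condition on both $\rho$ and $\tau$. We
show that neither $\rho$ nor a growth condition is needed.

\begin{thm}\label{rigid}
Let $M$ be a complete Riemannian manifold of dimension $n\ge3$, and let
$\tau$ be a continuous function on $M$ such that
\begin{equation}\label{hyp}
\Ric\ge-(n-1)\tau,\qquad
\int_M|\nabla\phi|^2\ge(n-2)\int_M\tau\phi^2
\quad\text{for all }\phi\in C_o^\infty(M).
\end{equation}
Then either
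\begin{itemize}
\item[1)] $M$ has at most one nonparabolic end; or
\item[2)] $M$ has exactly two ends, both nonparabolic, and $M=\R\times N$
with the metric $dt^2+\eta^2(t)\,ds_N^2$, where $N$ is compact, $\eta>0$
and $\int_\R\eta^{1-n}dt<\infty$. Moreover
$\Ric(\partial_t,\partial_t)=-(n-1)\tau$, that is, $\tau=\eta''/\eta$.
\end{itemize}
\end{thm}

A manifold with property $(\mathcal P_\rho)$ has at least one
nonparabolic end, so this contains \cite[Theorem 1.2]{CZ}. (The last
equation is printed there with a factor $n-2$, which belongs to the
normalization $\rho=(n-2)\tau$ of \cite{LW}.)

For $n=3$, the splitting holds for any two ends, by Mannella and
Pozzetta \cite{MP} and by Sun, Wang and Zhu \cite{SWZ}. For $n\ge4$,
both papers give two-ended counterexamples, and \cite{SWZ} obtains the
splitting if $u^{-2(n-3)/(n-2)}ds^2$ is complete for some positive
supersolution $u$ of $\Delta+(n-2)\tau$. To our knowledge, Theorems
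\ref{main} and \ref{rigid} are new in the stated generality when
$n\ge4$.

The proof in \cite{CZ} rests on the decay estimates of \cite{LW} in the
metric $\rho\,ds^2$, the Cheng--Yau gradient estimate and two coupled
cut-off functions, with a separate choice for $n=3$. All of this is
replaced here by one observation, Lemma \ref{key}. Let $u>0$ solve
$\Delta u+(n-2)\tau u=0$, and measure lengths with the weight
$w=u^{(n-1)/(n-2)}$. Then \emph{the largest $1$-Lipschitz function below
a nonnegative superharmonic function is again superharmonic}. Two
nonparabolic ends give two such functions whose sum attains its minimum.
The maximum principle then yields a harmonic $f$ with $|\nabla f|=w$,
which is the equality case of the Bochner formula.

Several ingredients are known. The scheme is that of the Cheeger--Gromoll
theorem \cite{CG} in the version of Eschenburg and Heintze \cite{EH}. It
was adapted to weighted Busemann functions by Hong and Wang \cite{HW}
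and, at the present exponent, in \cite{SWZ}, which is the closest earlier
work. The second variation of weighted length goes back to Shen and Ye
\cite{SY} and is also the main tool of \cite{CMMR}; our inequality
\eqref{second} is essentially the one in \cite{SWZ}. Under pointwise
Ricci bounds, Mondino and Semola \cite{MoS} used inf-convolution with the
distance to propagate Laplacian bounds. The equality case is that of
\cite[Lemma 4.1]{LW}. What we add is the use of Lipschitz minorants in
place of Busemann functions. Their rays automatically have finite
weighted length, and this makes any growth or conformal completeness
assumption unnecessary.

All manifolds are connected. No orientability is assumed.

\section{Rigidity of manifolds with two nonparabolic ends}

In this section we prove Theorem \ref{rigid}. Let $M$ be complete and
noncompact and satisfy \eqref{hyp}. Until the last paragraph of the
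section we assume that $\tau$ is locally Lipschitz; in the application it
is smooth. We use two classical facts.

First, the integral inequality in \eqref{hyp} implies that
$\Delta u+(n-2)\tau u=0$ has a positive $C^2$ solution on $M$
(\cite[Theorem 1]{FS}; see also \cite[Lemma 3.10]{PRS}). Put
$w=u^{\frac{n-1}{n-2}}$ and $\varphi=\log w$. Then
\begin{equation}\label{phi}
\Delta\varphi+\frac{n-2}{n-1}|\nabla\varphi|^2=-(n-1)\tau\le\Ric(v,v)
\qquad\text{for every unit vector }v.
\end{equation}
We write $L(c)=\int_c w\,ds$ for the length of a curve $c$ in the
possibly incomplete metric $w^2ds^2$, and $d_w$ for the corresponding
distance. All other notation refers to $ds^2$.

Second, call a continuous function $b$ \emph{superharmonic} if for every
point $x$ and every $\epsilon>0$ there is a $C^2$ function $B\ge b$ near
$x$ with $B(x)=b(x)$ and $\Delta B(x)\le\epsilon$. Calabi's maximum
principle \cite{Ca,EH} states that such a function on a connected open
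set is constant if it attains its minimum. In particular, if $b$ and $-b$
are both superharmonic, then $b$ is smooth and harmonic: on a small ball
it must agree with the harmonic function having the same boundary values.

\begin{lem}\label{key}
Let $F\ge0$ be a smooth function on $M$ with $\Delta F\le0$. Then
\[
b(x)=\inf_{y\in M}\{d_w(x,y)+F(y)\}
\]
is superharmonic. Moreover $|\nabla b|=w$ wherever $b<F$ and $b$ is
differentiable.
\end{lem}

\begin{proof}
Clearly $0\le b\le F$ and $|b(x)-b(y)|\le d_w(x,y)$. If $b(x)=F(x)$, we
take $B=F$. So fix $x$ with $b(x)<F(x)$.

\emph{Step 1. A curve of steepest descent.} We argue as in the
Hopf--Rinow theorem. Take a closed normal ball of $w^2ds^2$ about $x$, of
radius $r$ so small that $F>b(x)$ on it. Its points do not affect the
infimum defining $b(x)$, and a curve from $x$ to any other point crosses
its boundary. Hence $b(x)\ge r+b(x')$, where $x'$ minimizes $b$ on the
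boundary. By the Lipschitz bound, the radial geodesic $\sigma$ from $x$
through $x'$ satisfies
\begin{equation}\label{descent}
b(\sigma(t))=b(x)-L(\sigma|_{[0,t]})
\end{equation}
for small $t\ge0$. This proves the assertion about $|\nabla b|$.

Parametrize $\sigma$ by arc length in $ds^2$. Let $T=\sigma'$, and let
$\perp$ denote the component orthogonal to $T$. The geodesic equation of
$w^2ds^2$ reads $\nabla_TT=\nabla^\perp\varphi$. Since $ds^2$ is
complete, $\sigma$ extends to all $t\ge0$. Let $\ell\in(0,\infty]$ be
maximal such that \eqref{descent} holds on $[0,\ell)$.

If $\ell<\infty$, then $b=F$ at $\sigma(\ell)$. Otherwise we could repeat
the construction at $\sigma(\ell)$ and prolong $\sigma|_{[0,\ell]}$ so
that \eqref{descent} persists. By the Lipschitz bound the prolonged curve
would minimize $L$. It would thus have no corner and would coincide with
$\sigma$, contrary to the choice of $\ell$.

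\emph{Step 2. Second variation.} Fix a finite $a$ with $0<a\le\ell$.
Choose an orthonormal frame $e_1,\dots,e_n$ along $\sigma$ with $e_n=T$
and the other $e_i$ parallel in the normal bundle. Thus
$\nabla_Te_i=-(e_i\varphi)T$ for $i<n$. For a $C^1$ function $\psi$ on
$[0,a]$ with $\psi(0)=1$ and for small $z\in\R^n$, set
\[
\sigma_z(t)=\exp_{\sigma(t)}\Big(\psi(t)\sum_iz_ie_i(t)\Big),
\qquad 0\le t\le a.
\]
Then $z\mapsto\sigma_z(0)$ is a normal coordinate system at $x$. Let
$V=\psi e_i$ and $V'=\nabla_TV$. The $z_i$-curves are geodesics, so the
first two $z_i$-derivatives of the speed $|\sigma_z'|$ at $z=0$ are
$\langle V',T\rangle$ and $|V'^\perp|^2-\langle R(V,T)T,V\rangle$.
Therefore, at $z=0$,
\begin{align*}
\partial_{z_i}^2L(\sigma_z)=\int_0^a\Big[&
w|V'^\perp|^2-w\langle R(V,T)T,V\rangle\\
&+2\langle\nabla w,V\rangle\langle V',T\rangle+\nabla^2w(V,V)\Big]dt.
\end{align*}
Here $V'=\psi'e_i-\psi(e_i\varphi)T$ for $i<n$, and
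$V'=\psi'T+\psi\nabla^\perp\varphi$ for $i=n$. Write $\varphi'=T\varphi$,
sum over $i$, and use
$\Delta w=w(\Delta\varphi+\varphi'^2+|\nabla^\perp\varphi|^2)$. The terms
$w\psi^2|\nabla^\perp\varphi|^2$ have total coefficient $1-2+1=0$, and we
get
\begin{align*}
\Delta_zL(\sigma_z)\big|_{z=0}
&=\int_0^aw\Big[(n-1)\psi'^2+2\varphi'\psi\psi'
+\big(\Delta\varphi+\varphi'^2-\Ric(T,T)\big)\psi^2\Big]dt\\
&\le(n-1)\int_0^aw\Big(\psi'+\frac{\varphi'}{n-1}\psi\Big)^2dt,
\end{align*}
because $\Delta\varphi+\varphi'^2-\Ric(T,T)\le\varphi'^2/(n-1)$ by
\eqref{phi}. Now take $\psi=(w(x)/w)^{\frac1{n-1}}\zeta$ with
$\zeta(0)=1$. With $C=(n-1)w(x)^{\frac2{n-1}}$, this gives
\begin{equation}\label{second}
\Delta_zL(\sigma_z)\big|_{z=0}\le
C\int_0^aw^{\frac{n-3}{n-1}}\zeta'^2\,dt.
\end{equation}

\emph{Step 3. The barrier.} If $\ell<\infty$, choose $a=\ell$,
$\zeta\equiv1$ and
\[
B(\sigma_z(0))=L(\sigma_z)+F(\sigma_z(\ell)).
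\]
Then $B\ge b$ by the definition of $b$, and $B(x)=b(x)$ by Step 1. By
\eqref{second}, $\Delta B(x)\le\psi(\ell)^2\Delta F(\sigma(\ell))\le0$.

If $\ell=\infty$, choose $\zeta=1-t/a$, so that $\sigma_z(a)=\sigma(a)$,
and
\[
B(\sigma_z(0))=L(\sigma_z)+b(\sigma(a)).
\]
Then $B\ge b$ by the Lipschitz bound, and $B(x)=b(x)$ by
\eqref{descent}. Since $b\ge0$, \eqref{descent} also gives
$\int_0^aw\,dt\le b(x)$. As $w^{\frac{n-3}{n-1}}\le1+w$, we conclude that
\[
\Delta B(x)\le C\,\frac{a+b(x)}{a^2},
\]
which tends to $0$ as $a\to\infty$.
\end{proof}

Recall that an end $E$ is an unbounded component of $M\setminus K$, where
$K$ is a smooth compact domain. It is \emph{nonparabolic} if it carries a
positive harmonic function $h$, continuous on $\overline E$, with $h=1$
on $\partial E$ and $\inf h<1$ (see \cite[Chapter 20]{Li}). In that case
choose a smooth concave nondecreasing function $\chi$ with
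$\chi(\inf h)=0$ and $\chi=1$ near $[1,\infty)$. Setting $F=\chi(h)$ on
$E$ and $F=1$ elsewhere, we obtain a smooth function on $M$ with
\begin{equation}\label{F}
\Delta F\le0,\qquad 0=\inf F\le F\le1,\qquad
F=1\text{ on }M\setminus E.
\end{equation}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose that $M\setminus K$ has two nonparabolic ends $E_1,E_2$, and let
$F_1,F_2$ be as in \eqref{F}. Choose points $y_i$ with
$F_i(y_i)<\frac14$ and a number $\Lambda>2d_w(y_1,y_2)$. Let $b_i$ be the
superharmonic function that Lemma \ref{key} associates with
$\Lambda F_i$. Then
\[
(b_1+b_2)(y_1)\le
\Lambda F_1(y_1)+d_w(y_1,y_2)+\Lambda F_2(y_2)<\Lambda.
\]

For a curve $c$ from $p_1$ to $p_2$ put
$J(c)=\Lambda F_1(p_1)+L(c)+\Lambda F_2(p_2)$. By definition,
$(b_1+b_2)(x)$ is the infimum of $J$ over all curves passing through $x$.
Hence $\inf_M(b_1+b_2)=\inf J<\Lambda$. If $J(c)<\Lambda$, then
$F_i(p_i)<1$, so $p_i\in E_i$ and $c$ meets $K$. Thus the infimum of
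$b_1+b_2$ over $M$ equals its minimum over $K$. By the maximum principle
$b_1+b_2$ is constant, and so $f=b_1$ is smooth and harmonic.

The nonnegative superharmonic function $\Lambda F_1-f$ has no zero.
Otherwise it would vanish identically, and $F_1$ would be a nonconstant
harmonic function attaining its maximum. Lemma \ref{key} now gives
\[
\Delta f=0,\qquad|\nabla f|=w,\qquad0\le f\le\Lambda\qquad\text{on }M.
\]

In particular $w$ is smooth. Put $\nu=\nabla f/w$, and from now on let
$\varphi'=\nu\varphi$ and $\nabla^\perp\varphi=\nabla\varphi-\varphi'\nu$.
The symmetric tensor $S=\nabla^2f/w$ is trace-free and
$S\nu=\nabla\varphi$. If $S_0$ is the trace-free part of its restriction
to $\nu^\perp$, then
\[
|S|^2=\frac n{n-1}\varphi'^2+2|\nabla^\perp\varphi|^2+|S_0|^2.
\]
The Bochner formula for $f$ reads
$\Delta\varphi+2|\nabla\varphi|^2=|S|^2+\Ric(\nu,\nu)$. Combining it with
the equation in \eqref{phi}, we obtain
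\[
\frac{n-2}{n-1}|\nabla^\perp\varphi|^2+|S_0|^2
+\big(\Ric(\nu,\nu)+(n-1)\tau\big)=0.
\]
Each of the three terms is nonnegative and hence zero. Since
$\nabla_Y\nu=SY-(Y\varphi)\nu$, it follows that
\begin{equation}\label{nu}
\nabla_Y\nu=-\frac{\varphi'}{n-1}\big(Y-\langle Y,\nu\rangle\nu\big)
\qquad\text{for all }Y.
\end{equation}

The flow $\Phi_t$ of the unit field $\nu$ is complete, and by \eqref{nu}
it preserves the distribution $\nu^\perp$. Let $N$ be a component of a
level set of $f$. Both $df$ and $d\varphi$ vanish on $\nu^\perp$, so $f$
and $w$ are constant on each $\Phi_t(N)$, with $df/dt=w>0$. Consequently
the map $(t,y)\mapsto\Phi_t(y)$ is injective on $\R\times N$. By
\eqref{nu} it pulls $ds^2$ back to
\[
dt^2+\eta^2(t)\,ds_N^2,\qquad\eta(t)=\big(w(0)/w(t)\big)^{\frac1{n-1}}.
\]
This metric is complete because $N$ is closed in $M$, so the map is an
isometry onto $M$. If $N$ were noncompact, $\R\times N$ would have only
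one end; hence $N$ is compact. Finally, $\int\eta^{1-n}dt<\infty$ because
$df/dt=w$ and $f$ is bounded, and
$-(n-1)\tau=\Ric(\partial_t,\partial_t)=-(n-1)\eta''/\eta$.

It remains to allow $\tau$ to be merely continuous. The least function
$\tau_0$ with $\Ric\ge-(n-1)\tau_0$ is locally Lipschitz, and \eqref{hyp}
holds for every locally Lipschitz $\tau_1$ with
$\tau_0\le\tau_1\le\tau$. By what we have proved, $-(n-1)\tau_1$ is at
each point a value of $\Ric$ on a unit vector, so $\tau_1=\tau_0$. If
$\tau>\tau_0$ somewhere, adding a small bump function to $\tau_0$
contradicts this. Hence $\tau=\tau_0$, and we are in the case already
treated.
\end{proof}

\section{Application to minimal hypersurfaces}

Let $X:M^n\to\R^{n+1}$, $n\ge3$, be a complete minimal immersion. We
first recall two standard properties of $M$.

Every end $E$ of $M$ is nonparabolic \cite{CSZ}. Indeed, take a smooth
exhaustion $\Omega_j$ of $M$, and let $h_j$ be harmonic on
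$E\cap\Omega_j$, equal to $1$ on $\partial E$ and to $0$ on the rest of
the boundary. The $h_j$ increase to a harmonic function $0<h\le1$, and
their Dirichlet integrals decrease. Extend them across $\partial E$ by a
fixed compactly supported function. The Sobolev inequality
$\|\phi\|_{2n/(n-2)}\le C_n\|\nabla\phi\|_2$ of Michael and Simon
\cite{MS} then gives $h\in L^{2n/(n-2)}(E)$. Since $E$ has infinite
volume by the monotonicity formula, $\inf h=0$.

Next, since $A$ is trace-free, each principal curvature satisfies
$\lambda^2\le\frac{n-1}{n}|A|^2$, with equality only if all the others
equal $-\lambda/(n-1)$. By the Gauss equation,
\begin{equation}\label{gauss}
\Ric(v,v)=-|Av|^2\ge-\frac{n-1}{n}|A|^2\qquad\text{for }|v|=1,
\end{equation}
and, as $n\ge3$, equality forces $v$ to be an eigenvector of $A$.

\begin{thm}[Theorem \ref{main}]
If $M$ is $\frac{n-2}{n}$-stable and has more than one end, then $M$ is a
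catenoid.
\end{thm}

\begin{proof}
By \eqref{gauss} and $\frac{n-2}{n}$-stability, \eqref{hyp} holds with
$\tau=|A|^2/n$. All ends are nonparabolic, so $M$ is as in case 2) of
Theorem \ref{rigid}, and equality holds in \eqref{gauss} for
$v=\partial_t$. Thus $A(\partial_t,Y)=0$ for $Y$ tangent to $N$. The
theory of rotation hypersurfaces \cite{dCD} would now apply, but one can
also integrate directly.

Normalize $\eta(0)=1$. For $Y\in TN$ the Gauss formula gives
\[
\partial_t\big(dX(Y)\big)=dX(\nabla_Y\partial_t)
=\frac{\eta'}{\eta}\,dX(Y).
\]
Hence
\[
X(t,y)=\eta(t)Z(y)+c(t)
\]
for an isometric immersion $Z:N\to\R^{n+1}$ and a curve $c$. The vector
$\partial_tX=\eta'Z+c'$ has length one and is orthogonal to the image of
$dZ$.

Since $\eta^{1-n}$ is integrable, $\eta$ is not monotone, and there are
$t_0,t_1$ with $\eta'(t_0)=0\ne\eta'(t_1)$. At $t_0$ we see that the
constant unit vector $e=c'(t_0)$ is normal to $Z$, so $Z(N)$ lies in a
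hyperplane orthogonal to $e$. At $t_1$, the equation $|\eta'Z+c'|=1$
shows that $Z(N)$ lies in a sphere. After translating $Z$ and changing
$c$ accordingly, $Z$ is therefore a local isometry from $N$ to a round
$(n-1)$-sphere centered at the origin of $e^\perp$. Since $N$ is compact
and $n\ge3$, it is an isometry.

Now $c'=\partial_tX-\eta'Z$ is orthogonal to all tangent spaces of this
sphere, hence parallel to $e$. So, up to a translation,
\[
X(t,y)=\eta(t)Z(y)+k(t)e
\]
for a function $k$ with $k'(t_0)=1$. By minimality $k$ is harmonic on
$M$, so $\eta^{n-1}k'$ is constant and $k'>0$. Thus $X$ embeds $M$ as a
complete nonflat minimal hypersurface of revolution, that is, as a
catenoid.
\end{proof}

\begin{cor}[Corollary \ref{delta}]
If $M$ is $\delta$-stable for some $\delta>\frac{n-2}{n}$, then $M$ has
only one end.
\end{cor}

\begin{proof}
Otherwise $M$ is a catenoid, and Theorem \ref{rigid} applies with
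$\tau=\frac{\delta}{n-2}|A|^2$. It gives
$\Ric(\partial_t,\partial_t)=-\frac{(n-1)\delta}{n-2}|A|^2$, which
contradicts \eqref{gauss} wherever $A\ne0$.
\end{proof}

\end{document}
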